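\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\BS}{BS}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Orbifold estimates for Bernstein-Sato polynomials]{A short proof of the orbifold estimates for roots of Bernstein-Sato polynomials}
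\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lee's comparison between a $b$-function and its pullback to an orbifold, using a field trace and global vector fields on projective space.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a nonzero regular function on an irreducible smooth complex variety $X$. The polynomials $b(s)$ for which
$$
b(s)f^s\in \cD_X[s]\cdot f^{s+1}
$$
form a nonzero ideal, whose monic generator $b_f(s)$ is called the Bernstein-Sato polynomial of $f$. For noninvertible $f$ it is divisible by $s+1$, and the \emph{minimal exponent} $\wt\alpha(f)$ is the smallest root of $b_f(-s)/(1-s)$, or $\infty$ if there is none.

Kashiwara \cite{Kas76} proved that the roots of $b_f(s)$ are negative and rational by comparing $f$ with its pullback to a log resolution. Lichtin \cite{Lic89} sharpened the comparison by including the Jacobian. A related bound for $\wt\alpha(f)$ was found by Musta\c{t}\u{a} and Popa \cite{MP20} and reproved by Kashiwara's method in \cite{DM22}. Recently Lee \cite{Lee26} extended these results to resolutions by orbifolds, and to the $b$-functions of several functions defined in \cite{BMS06}.

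The purpose of this paper is to give a simpler proof of Lee's theorems. We work in the following setting, which is fixed from now on.

\begin{enumerate}
\item[i)] $X$ is an irreducible smooth affine variety with global coordinates $x_1,\dots,x_n$.
\item[ii)] $\pi\colon Y\to X$ is projective and birational, with $Y$ irreducible and normal.
\item[iii)] $\rho\colon U\to Y$ is quasi-finite and surjective, with $U$ smooth of pure dimension $n$.
\item[iv)] $U=\bigcup_{i\in I}U_i$ is a finite cover by open sets, each with global coordinates $y_1,\dots,y_n$. We write $\pi_i=\pi\circ\rho|_{U_i}$ and $J_i=\det(\partial (\pi_i^*x_j)/\partial y_k)$.
\end{enumerate}
This includes the setting of \cite{Lee26}. There $\pi$ is projective and is an isomorphism away from the zero locus of the given functions, $Y$ is irreducible, and $\rho$ is a composition $U\to U/G\to Y$, with $G$ a finite group and $U/G\to Y$ \'etale and surjective. Such a $\rho$ is quasi-finite and surjective, and $Y$ is normal because $U/G$ is.

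We first state the consequence for hypersurfaces.

\begin{theorem}[cf. {\cite[Theorem 1.1]{Lee26}}]\label{hypersurfaces}
Suppose that for each $i\in I$, the functions $\pi_i^*f$ and $J_i$ agree up to invertible factors with $\prod_jy_j^{a_{ij}}$ and $\prod_jy_j^{k_{ij}}$, respectively. Then each root of $b_f(s)$ equals $-(k_{ij}+\ell)/a_{ij}$ for some $i,j$ with $a_{ij}\neq0$ and some integer $\ell\geq1$. If in addition $f$ is not invertible, and $a_{i1}\leq 1$ and $k_{i1}=0$ for all $i$, then
$$
\wt\alpha(f)\geq\min_{i\in I,\ j\geq2,\ a_{ij}\neq0}\frac{k_{ij}+1}{a_{ij}}.
$$
\end{theorem}

For the main theorem, let $\bff=(f_1,\dots,f_r)$ be a tuple of nonzero regular functions on $X$, and let $u=\sum_\beta u_\beta\partial_t^\beta\delta_{\bff}$ be a global section of $B_{\bff}=\bigoplus_{\beta\in\Z^r_{\geq0}}\cO_X\partial_t^\beta\delta_{\bff}$. This module and the $b$-function $b_u(s)$ are recalled in Section \ref{bf}. The pullback of $u$ to $U_i$ is
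$$
\pi_i^*u:=\sum_\beta \pi_i^*(u_\beta)J_i\,\partial_t^\beta\delta_{\pi_i^*\bff}\in\Gamma(U_i,B_{\pi_i^*\bff}).
$$

\begin{theorem}[cf. {\cite[Theorem 1.2]{Lee26}}]\label{main}
Let $b(s)=\lcm_{i\in I}b_{\pi_i^*u}(s)$. There is an integer $N\geq0$ such that
$$
b_u(s)\ \big|\ b(s)b(s+1)\cdots b(s+N).
$$
\end{theorem}

The same proof applies to Bernstein-Sato ideals. Write $\bfs=(s_1,\dots,s_r)$ and $\bff^{\bfs}=f_1^{s_1}\cdots f_r^{s_r}$. For nonzero $g\in\cO_X(X)$, let
$$
\BS_{\bff,g}=\{b\in\C[\bfs]\mid b\,g\bff^{\bfs}\in\cD_X[\bfs]\cdot f_1\cdots f_r\,g\bff^{\bfs}\}.
$$
If $E$ is a prime divisor on $U$, we write $\ord_E(h)$ for the order along $E$ of the pullback of a function $h$ on $X$, and $k_E$ for the order along $E$ of the Jacobian.

\begin{theorem}[cf. {\cite[Theorem 1.3]{Lee26}}]\label{ideals}
Suppose that the divisor on $U$ defined by $f_1\cdots f_r$ has simple normal crossings support. Then for all sufficiently large $N$,
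$$
\prod_E\prod_{\ell=1}^{N}\big(\ord_E(f_1)s_1+\cdots+\ord_E(f_r)s_r+\ord_E(g)+k_E+\ell\big)\in\BS_{\bff,g},
$$
where $E$ runs over the components of this divisor.
\end{theorem}

This implies the statement in \cite{Lee26}, with the integer called $N'$ there equal to $0$ for every $g$. For estimates of this kind on ordinary log resolutions, see \cite{BVVW24}.

Let us compare the two proofs of Theorem \ref{main}. Lee first passes from $U$ to $U/G$ and then to $Y$, using the $\cD$-module structure on the canonical sheaf of a singular variety. He then passes from $Y$ to $X$ by a derived direct image, as is done in \cite{Kas76,Lic89,DM22}. This requires coherence theorems for direct images over several sheaves of rings, and these depend on the finite generation of $\operatorname{gr}\cD_Y$ for quotient singularities.

The proof below uses no sheaf of differential operators on $Y$, no derived functors, and no structure theory of quotient singularities. It rests on two lemmas. The first uses Zariski's Main Theorem to construct a weighted trace, which carries a functional equation from a point of $U$ to its image in $Y$. We lift the resulting equations to an ambient space $P=X\times\PP^m$ containing $Y$. The second lemma replaces these local equations by a single global equation on $P$, at a bounded cost in the $V$-filtration. Because $P$ has enough global vector fields, this needs only Serre's finiteness theorem for $H^0$. Finally, a global differential operator on $P$ preserves $\Gamma(P,\cO_P)=\cO_X(X)$, so it restricts to an operator on $X$.

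Several of the ideas are borrowed. The product of shifts comes from \cite{Kas76}, and the use of right modules to account for the Jacobian from \cite{Lic89}. Replacing holonomicity by finite generation over a Rees algebra is Lee's idea. Composing a functional equation with a splitting is the method of \cite{AHN17}; it is applied to group averages in \cite{Lee26}, and to the trace of a finite map of manifolds in \cite[Lemma 4.2]{BH26}. Factoring a projective morphism through $X\times\PP^m$ is standard, and our module on $P$ is the generic stalk of the usual direct image under a closed embedding. The finiteness argument in the second lemma adapts a familiar one for $\cD$-modules on flag varieties, based on the properness of the moment map (see \cite{BB85}).

\subsection{Outline of the paper}
Section \ref{background} fixes notation. The two lemmas are proved in Sections \ref{trace section} and \ref{AR section}. Section \ref{proof section} contains the proofs of Theorems \ref{main} and \ref{hypersurfaces}, and Section \ref{ideal section} that of Theorem \ref{ideals}. No result of \cite{Lee26} is used.

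\subsection{Conventions}
We work over $\C$, and varieties may be reducible. We identify the function fields of $X$ and $Y$ and denote them by $K$. A product of sets of operators and sections means the linear span of the products. For a multi-index $\alpha$, the sum of its entries is $|\alpha|$.

\section{Background}\label{background}

\subsection{Rings of differential operators}
For a commutative $\C$-algebra $R$ and an $R$-module $M$, let $\Diff(R,M)$ be the space of $\C$-linear differential operators $R\to M$, and let $D_R=\Diff(R,R)$. An operator has order $\leq d$ if all its $(d+1)$-fold commutators with elements of $R$ vanish. For a smooth variety $Z$, we put $D_Z=\Gamma(Z,\cD_Z)$. Order filtrations are denoted by $F_\bullet$.

Suppose that $R$ is a localization of the ring of functions of a smooth affine variety with global coordinates, that is, with an \'etale map to an affine space. By \cite[16.8 and 16.11.2]{Gro67}, each $Q\in\Diff(R,M)$ is given by a unique finite sum
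\begin{equation}\label{taylor}
Q(h)=\sum_\alpha\partial^\alpha(h)\,m_\alpha,\qquad m_\alpha\in M.
\end{equation}
In particular, if $Q$ takes values in a submodule of $M$, then the coefficients $m_\alpha$ lie in that submodule.

If $L/K$ is a finite extension, then $D_K=\bigoplus_\alpha\partial_x^\alpha K$ is a subring of $D_L=\bigoplus_\alpha\partial_x^\alpha L=D_K\otimes_KL$. Derivations extend uniquely to finite extensions, so each $\partial_{x_j}$ commutes with the $K$-embeddings of $L$ into a Galois closure. Summing over these embeddings gives
\begin{equation}\label{trace commutes}
\Tr_{L/K}\circ\, Q=Q\circ\Tr_{L/K}\qquad\text{for }Q\in D_K.
\end{equation}

\subsection{The $V$-filtration}
Let $D_{\A^r}=\C\langle t_1,\dots,t_r,\partial_{t_1},\dots,\partial_{t_r}\rangle$, and let $\xi_i$ be the symbol of $\partial_{t_i}$. The following definition lets us treat $b$-functions and Bernstein-Sato ideals together.

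\begin{definition}\label{admissible}
Let $A\subset D_{\A^r}$ be a subalgebra, and let $A=A^0\supset A^1\supset\cdots$ be subspaces with $A^kA^l\subset A^{k+l}$. Put $F_jA^k=A^k\cap F_jD_{\A^r}$. We call $A^\bullet$ \emph{admissible} if the commutative bigraded $\C$-algebra
$$
S=\bigoplus_{k,j\geq0}(F_jA^k/F_{j-1}A^k)\,T^k\subset\C[t,\xi,T]
$$
is finitely generated.
\end{definition}

For $k\geq0$, let $V^k\subset D_{\A^r}$ be the span of the $t^\alpha\partial_t^\beta$ with $|\alpha|-|\beta|\geq k$. Then $V^\bullet$ is admissible. Indeed, $S$ is spanned by the monomials $t^\alpha\xi^\beta T^k$ with $|\alpha|\geq|\beta|+k$, so it is generated by the elements $t_i$, $t_i\xi_j$, and $t_iT$.

\subsection{The module $B_{\bff}$ and $b$-functions}\label{bf}
The sheaf $B_{\bff}=\bigoplus_\beta\cO_X\partial_t^\beta\delta_{\bff}$ has commuting left actions of $\cD_X$ and $D_{\A^r}$, determined by
$$
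t_i\delta_{\bff}=f_i\delta_{\bff}\qquad\text{and}\qquad\theta\delta_{\bff}=-\sum_i\theta(f_i)\partial_{t_i}\delta_{\bff}
$$
for vector fields $\theta$. Put $s_i=-\partial_{t_i}t_i$ and $s=\sum_is_i\in V^0$. The $b$-function $b_w(s)$ of a global section $w$ is the monic (or zero) generator of the ideal of all $b\in\C[s]$ for which $b(s)w$ is a section of $\cD_XV^1w$. These definitions make sense on any smooth variety, in particular on the $U_i$.

If $|\alpha|-|\beta|=k$, then $b(s+k)t^\alpha\partial_t^\beta=t^\alpha\partial_t^\beta b(s)$. Hence $b(s+k)V^k\subset V^kb(s)+V^{k+1}$. When $b_w$ divides $b$, it follows that $b(s+k)$ maps $\cD_XV^kw$ into $\cD_XV^{k+1}w$, and so
\begin{equation}\label{iterate}
b(s)b(s+1)\cdots b(s+N)\,w\in\cD_XV^{N+1}w\qquad\text{for all }N\geq0.
\end{equation}

\subsection{Left and right modules}\label{sides}
For a finite extension $L/K$, put
$$
M_L=\wedge^n\Omega_{L/\C}\otimes_L\bigoplus_\beta L\,\partial_t^\beta\delta_{\bff}.
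$$
The algebra $D_{\A^r}$ acts on the left through the second factor. This action commutes with the usual right action of $D_L$ (see \cite[Section 1.2]{HTT08}), which in any coordinates $y_1,\dots,y_n$ is given by
\begin{equation}\label{adjoint}
(dy\otimes w)\,Q=dy\otimes Q^*w.
\end{equation}
Here $dy=dy_1\wedge\cdots\wedge dy_n$, and $Q\mapsto Q^*$ is the anti-involution that fixes functions and negates each $\partial_{y_j}$. Using the coordinates $x_1,\dots,x_n$ for both fields, we see that $M_K\subset M_L$ is a $D_K$-submodule and that $M_L=M_K\otimes_KL=M_K\otimes_{D_K}D_L$.

If $L$ is the function field of a component of $U_i$, then $dx=J_i\,dy$, and therefore
\begin{equation}\label{jacobian}
dx\otimes u=dy\otimes\pi_i^*u\qquad\text{in }M_L.
\end{equation}

\section{Quasi-finite covers and traces}\label{trace section}

In this section we fix a closed point $z\in U$. Let $O=\cO_{Y,\rho(z)}\subset K$, and let $L$ be the fraction field of $\cO_{U,z}$. The component of $U$ through $z$ has dimension $n$ and is quasi-finite over $Y$, so $L$ is a finite extension of $K$. Since $\rho$ need not be finite, $\Tr=\Tr_{L/K}$ need not map $\cO_{U,z}$ into $O$. We correct this by inserting a weight.

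\begin{lemma}\label{trace}
Given finitely many operators $Q_j\in\cD_{U,z}\subset D_L$, there is a left $D_K$-linear map $\tau\colon D_L\to D_K$ such that $\tau(1)=1$ and each $\tau(Q_j)$ maps $O$ into $O$.
\end{lemma}

\begin{proof}
Let $C$ be the integral closure of $O$ in $L$. Since $O$ is normal, $C$ is finite over $O$ and $\Tr(C)\subset O$. Zariski's Main Theorem \cite[Tag 00Q9]{Stacks} says that near a point where it is quasi-finite, an algebra of finite type is a localization of the integral closure of the base ring in it. As $U$ is normal, this gives $\cO_{U,z}=C_{\fn}$ for a maximal ideal $\fn$ of $C$.

Write $C$ as a quotient of a localization of a polynomial ring. Formula \eqref{taylor}, applied to that localization, shows that $Q_j(C)$ lies in a finitely generated $C$-submodule of $C_{\fn}$. Hence there is $c\in C\setminus\fn$ with $cQ_j(C)\subset C$ for all $j$. By the Chinese remainder theorem, after multiplying $c$ by an element of $C$, we may assume that $c$ is $1$ modulo $\fn$ and $0$ modulo each of the finitely many other maximal ideals of $C$.

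Choose $d\geq1$ larger than the orders of all the $Q_j$. The $d$-fold commutator of $Q_j$ with $c$ vanishes, that is,
$$
Q_j\,c^d=\sum_{i=1}^d(-1)^{i+1}\binom di c^{i}\,Q_j\,c^{d-i}\qquad\text{in }D_L.
$$
Each term on the right preserves $C$, so $Q_j(c^dC)\subset C$.

We claim that $\Tr(c^d)$ is a unit of $O$. Let $C'$ be the integral closure of $O$ in a Galois closure $L'$ of $L/K$, and let $\fn'$ be a maximal ideal of $C'$ over $\fn$. For each $K$-embedding $\sigma\colon L\to L'$, the preimage of $\fn'$ in $C$ is maximal. Thus $\sigma(c)$ is $0$ or $1$ modulo $\fn'$, and it is $1$ when $\sigma$ is the inclusion. It follows that $\Tr(c^d)=\sum_\sigma\sigma(c)^d$ is congruent modulo $\fn'$ to a positive integer, which proves the claim.

Put $e=c^d/\Tr(c^d)\in c^dC$, and define
$$
\tau(Q)(h)=\Tr\big(Q(eh)\big)\qquad\text{for }Q\in D_L,\ h\in K.
$$
Multiplication by $e$ and $\Tr$ are $K$-linear, so $\tau(Q)\in D_K$. The map $\tau$ is left $D_K$-linear by \eqref{trace commutes}. Finally, $\tau(1)=\Tr(e)=1$ and $\tau(Q_j)(O)\subset\Tr(C)\subset O$.
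\end{proof}

\section{An Artin-Rees lemma on projective space}\label{AR section}

In this section $A^\bullet$ is an admissible filtration, $Z$ is a smooth affine variety, and $P=Z\times\PP^m$ with $m\geq0$.

\begin{lemma}\label{AR}
Let $\cM$ be a sheaf of $(A,\cD_P)$-bimodules that is quasicoherent over $\cO_P$. Let $v\in\Gamma(P,\cM)$, and let $H\subset\Gamma(P,\cM)$ be an $(A,D_P)$-subbimodule. Then there is $N\geq0$ such that
$$
H\cap\Gamma(P,A^{N+k}v\cD_P)\subset A^kH\qquad\text{for all }k\geq0.
$$
\end{lemma}

\begin{proof}
For $k,j\geq0$, put
$$
\cN^k_j=\sum_{i=0}^j(F_iA^k)\,v\,(F_{j-i}\cD_P)\subset\cM,\qquad H^k_j=H\cap\Gamma(P,\cN^k_j),
$$
and let both be zero for $j=-1$. On a coordinate chart, $\cN^k_j$ is the $\cO_P$-submodule generated by a set of sections of the form $av\partial^\alpha$, so it is quasicoherent. Since $P$ is quasicompact, $\bigcup_jH^k_j=H\cap\Gamma(P,A^kv\cD_P)$. Consider the bigraded objects
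$$
\cG=\bigoplus_{k,j\geq0}\cN^k_j/\cN^k_{j-1}\qquad\text{and}\qquad\overline H=\bigoplus_{k,j\geq0}H^k_j/H^k_{j-1}\subset\Gamma(P,\cG).
$$

The tangent sheaves of $Z$ and $\PP^m$ are globally generated, so we can choose global vector fields $\theta_1,\dots,\theta_l$ that generate the tangent sheaf of $P$. With $S$ as in Definition \ref{admissible}, let $S[\Theta]=S[\Theta_1,\dots,\Theta_l]$, where each variable $\Theta_i$ has bidegree $(k,j)=(0,1)$. Let $S$ act on $\cG$ by left multiplication, and let $\Theta_i$ act by right multiplication by $\theta_i$. Since taking a commutator lowers the order, these actions commute with one another and with $\cO_P$. Acting on the class of $v$ in $\cN^0_0$ gives a map
$$
\cO_P\otimes_\C S[\Theta]\longrightarrow\cG,
$$
which is surjective because the symbols of the $\theta_i$ generate the $\cO_P$-algebra $\operatorname{gr}^F\cD_P$.

The commutative ring $R=\cO_Z(Z)\otimes_\C S[\Theta]$ is noetherian, and the source of this map is the direct image of the structure sheaf under the affine morphism $\PP^m_R\to P$. Hence $\cG$ is the direct image of the structure sheaf of a closed subscheme of $\PP^m_R$. By Serre's theorem \cite[Theorem III.5.2]{Har77}, the global sections of a coherent sheaf on $\PP^m_R$ form a finitely generated $R$-module. Thus $\Gamma(P,\cG)$ is finitely generated over $R$.

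Since $H$ is stable under $A$, $\cO_Z(Z)$, and the $\theta_i$, the subspace $\overline H$ is an $R$-submodule of $\Gamma(P,\cG)$. It is therefore generated by the classes of finitely many elements $h_\nu\in H^{k_\nu}_{j_\nu}$. Choose $N\geq0$ with $N\geq k_\nu$ for all $\nu$. Modulo $H^{N+k}_{j-1}$, every element of $H^{N+k}_j$ is then a sum of terms $ah_\nu Q$ with $a\in A^{N+k-k_\nu}\subset A^k$ and $Q\in D_P$. So
$$
H^{N+k}_j\subset A^kH+H^{N+k}_{j-1},
$$
and the lemma follows by induction on $j$.
\end{proof}

\section{Proof of the main theorem}\label{proof section}

The two lemmas combine to give the following statement, from which all the theorems in the Introduction follow.

\begin{theorem}\label{descent}
Let $A^\bullet$ be admissible and let $u\in\Gamma(X,B_{\bff})$. There is $N\geq0$ with the following property. If $a\in A$ and $a\,\pi_i^*u$ is a section of $\cD_{U_i}A^{N+1}\pi_i^*u$ for every $i\in I$, then $au\in D_XA^1u$.
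\end{theorem}

\begin{proof}
Put $M=M_K$ and $v=dx\otimes u\in M$. By \eqref{adjoint}, the conclusion we want is $av\in A^1vD_X$.

\smallskip
\noindent\emph{Step 1: the choice of $N$.}
Embed $Y$ over $X$ as a closed subvariety of $P=X\times\PP^m$. Let $\eta$ be the generic point of $Y$, let $\Lambda=\cO_{P,\eta}$, and let $\epsilon\colon\Lambda\to K$ be the residue map. The projection $p\colon P\to X$ induces $p^*\colon K\to\Lambda$, and $\epsilon\circ p^*$ is the identity. Composition makes $\Diff(\Lambda,K)$ a $(D_K,D_\Lambda)$-bimodule, where $D_\Lambda=\cD_{P,\eta}$. We obtain an $(A,D_\Lambda)$-bimodule with a distinguished element,
$$
\wt M=M\otimes_{D_K}\Diff(\Lambda,K),\qquad\wt v=v\otimes\epsilon.
$$
Let $\cM$ be the sheaf of $(A,\cD_P)$-bimodules whose value is $\wt M$ on the open sets containing $\eta$ and $0$ on the others. Its stalk is $\wt M$ at points of $Y$ and $0$ elsewhere.

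If $h\in\Lambda$ and $\epsilon(h)\neq0$, then $h$ acts bijectively on $\wt M$. If $\epsilon(h)=0$, then $h$ acts locally nilpotently: for $\phi\in\Diff(\Lambda,K)$, the $d$-fold commutator of $\phi$ with $h$ is $\phi\circ h^d$, and this vanishes for large $d$. Hence $\cM(W_h)=\cM(W)_h$ for every affine open $W\subset P$ and $h\in\cO_P(W)$, so $\cM$ is quasicoherent. Lemma \ref{AR}, with $H=A\wt vD_P$ and $k=1$, gives $N\geq0$ such that
\begin{equation}\label{choice}
A\wt vD_P\cap\Gamma(P,A^{N+1}\wt v\cD_P)\subset A^1\wt vD_P.
\end{equation}
Let $a\in A$ satisfy the hypothesis of the theorem for this $N$.

\smallskip
\noindent\emph{Step 2: from $U$ to $P$.}
Let $z\in U$ be a closed point, with $O$ and $L$ as in Section \ref{trace section}. By \eqref{adjoint} and \eqref{jacobian}, the hypothesis at $z$ says that
$$
av\otimes1=\sum_ja_jv\otimes Q_j\qquad\text{in }M_L=M\otimes_{D_K}D_L
$$
for finitely many $a_j\in A^{N+1}$ and $Q_j\in\cD_{U,z}$. Take $\tau$ as in Lemma \ref{trace} and apply $1\otimes\tau$. This gives
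$$
av=\sum_ja_jv\,\tau(Q_j)\qquad\text{in }M.
$$
The operator $\tau(Q_j)\circ\epsilon\in\Diff(\Lambda,K)$ maps $\cO_{P,\rho(z)}$ into $O$. When it is written as in \eqref{taylor}, using coordinates on $P$ near $\rho(z)$, its coefficients therefore lie in $O=\epsilon(\cO_{P,\rho(z)})$. Lifting the coefficients yields $\wt Q_j\in\cD_{P,\rho(z)}$ with $\tau(Q_j)\circ\epsilon=\epsilon\circ\wt Q_j$. Consequently
$$
a\wt v=\sum_ja_jv\otimes(\tau(Q_j)\circ\epsilon)=\sum_ja_j\wt v\,\wt Q_j\in A^{N+1}\wt v\,\cD_{P,\rho(z)}.
$$
Since $\rho$ is surjective and $\cM$ vanishes outside $Y$, the germ of $a\wt v$ lies in $A^{N+1}\wt v\cD_P$ at every closed point of $P$. Thus $a\wt v$ is a global section of this subsheaf.

\smallskip
\noindent\emph{Step 3: from $P$ to $X$.}
By \eqref{choice}, we can write $a\wt v=\sum_ja'_j\wt vQ'_j$ with $a'_j\in A^1$ and $Q'_j\in D_P$. The map $\Diff(\Lambda,K)\to D_K$ given by $\phi\mapsto\phi\circ p^*$ is left $D_K$-linear and sends $\epsilon$ to $1$. It induces a map $\wt M\to M$, which turns the last equation into
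$$
av=\sum_ja'_jv\,(\epsilon\circ Q'_j\circ p^*).
$$
Each $Q'_j$ preserves $\Gamma(P,\cO_P)=p^*\cO_X(X)$. Hence $\epsilon\circ Q'_j\circ p^*\in D_K$ preserves $\cO_X(X)$, and so it belongs to $D_X$ by \eqref{taylor}. Therefore $av\in A^1vD_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N$ be given by Theorem \ref{descent} for $A^\bullet=V^\bullet$, and put $a=b(s)b(s+1)\cdots b(s+N)\in V^0$. Each $b_{\pi_i^*u}$ divides $b$, so \eqref{iterate}, applied on $U_i$, shows that $a$ satisfies the hypothesis of that theorem. Hence $au\in D_XV^1u$, which means that $b_u$ divides $a$.
\end{proof}

\begin{remark}
Lee also observes that when $Y$ is smooth, his argument allows $\pi$ to be merely proper. Our proof uses the projective embedding and does not give this variant.
\end{remark}

The applications require the standard computation for monomials (compare \cite[Section 2]{DM22}). We work on one $U_i$ and omit $\pi_i^*$ when writing functions. Sending $\delta_{\bff}$ to $\bff^{\bfs}$ embeds $B_{\bff}$ in $\cO_{U_i}[1/(f_1\cdots f_r),\bfs]\bff^{\bfs}$, where $t_\nu$ acts by the substitution $s_\nu\mapsto s_\nu+1$ (see \cite[Section 2]{CDMO24}). Suppose that $f_\nu=\kappa_\nu\prod_jy_j^{m_{\nu j}}$ with $\kappa_\nu$ invertible, and put
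$$
\lambda_j=\sum_\nu m_{\nu j}s_\nu,\qquad d_j=\sum_\nu m_{\nu j},\qquad\nabla_j=\partial_{y_j}-\sum_\nu s_\nu\frac{\partial_{y_j}(\kappa_\nu)}{\kappa_\nu}.
$$
Then $\nabla_j(y^c\bff^{\bfs})=(\lambda_j+c_j)y_j^{-1}y^c\bff^{\bfs}$ for $c\in\Z^n_{\geq0}$. For $k\geq0$, applying $\prod_j\nabla_j^{kd_j}$ to $\prod_jy_j^{c_j+kd_j}\bff^{\bfs}$ gives
\begin{equation}\label{monomial}
\prod_{j=1}^n\prod_{\ell=1}^{kd_j}(\lambda_j+c_j+\ell)\cdot y^c\bff^{\bfs}\in D_{U_i}[\bfs]\cdot(f_1\cdots f_r)^ky^c\bff^{\bfs}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{hypersurfaces}]
Here $r=1$ and $b_f=b_{\delta_f}$. Write $[s]_q=s(s-1)\cdots(s-q+1)$, so that $\partial_t^q\delta_f=(-1)^q[s]_qf^{s-q}$. Fix $i$ and put $c=(k_{i1},\dots,k_{in})$. Up to an invertible function, which does not affect the $b$-function, $\pi_i^*(\partial_t^q\delta_f)$ equals
$$
w_q=[s]_q\,y^cf^{s-q}.
$$
By \eqref{monomial} with $k=1$, the polynomial $b_{w_0}$ divides $\prod_j\prod_{\ell=1}^{a_{ij}}(a_{ij}s+k_{ij}+\ell)$. Theorem \ref{main} now gives the first assertion.

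For the second we use, as in \cite{DM22} and \cite{Lee26}, the following criterion. If $q\in\Z_{\geq0}$, if $\gamma\in(0,1]$ is rational, and if all roots of $b_{\partial_t^q\delta_f}$ are $\leq-\gamma$, then $\wt\alpha(f)\geq q+\gamma$. This is \cite[(1.3.8)]{Sai17} combined with the description of the $V$-filtration in \cite{Sab87}; see also \cite[Section 5]{DM22}.

Take any such $q$ and $\gamma$ for which $q+\gamma$ is at most the minimum in the theorem, and put
$$
\chi(s)=\prod_{j\geq2}\prod_{\ell=1}^{a_{ij}}\big(a_{ij}(s-q)+k_{ij}+\ell\big).
$$
In \eqref{monomial} with $k=1$, replace $s$ by $s-q$ and multiply by $[s+1]_q$. This gives
$$
[s+1]_q\,(s-q+1)^{a_{i1}}\chi(s)\,y^cf^{s-q}\in D_{U_i}[s]\cdot tw_q.
$$
Since $a_{i1}\leq1$ and $[s+1]_q(s-q+1)=(s+1)[s]_q$, it follows that $b_{w_q}$ divides $(s+1)\chi(s)$. All roots of this polynomial are $\leq-\gamma$. This holds for each $i$, so by Theorem \ref{main} all roots of $b_{\partial_t^q\delta_f}$ are $\leq-\gamma$. Hence $\wt\alpha(f)\geq q+\gamma$.
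\end{proof}

\section{Estimates for Bernstein-Sato ideals}\label{ideal section}

For $k\geq0$, let $W^k\subset D_{\A^r}$ be the span of the $t^\alpha\partial_t^\beta$ with $\alpha_\nu-\beta_\nu\geq k$ for all $\nu$; this filtration is also used in \cite{Lee26}. It is admissible, since $S$ is generated by the elements $t_\nu$, $t_\nu\xi_\nu$, and $t_1\cdots t_rT$. The space $W^k$ is the sum of the $\C[\bfs]t^\alpha$ with all $\alpha_\nu\geq k$. Hence for a regular function $h$, on $X$ or on $U_i$, we have
\begin{equation}\label{W}
\cD\,W^k\,h\delta_{\bff}=\cD[\bfs]\,(f_1\cdots f_r)^kh\delta_{\bff}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{ideals}]
Denote the product in the statement by $a_N\in\C[\bfs]\subset W^0$. It does not depend on the cover of $U$. We may thus take each $U_i$ irreducible and affine, and assume that every component $E$ meeting $U_i$ is cut out there by one of the coordinates. Let $N_0$ be the integer given by Theorem \ref{descent} for $W^\bullet$ and $u=g\delta_{\bff}$. By that theorem and \eqref{W}, it is enough to show, for each $i$ and all large $N$, that $w=\pi_i^*u$ satisfies $a_Nw\in D_{U_i}W^{N_0+1}w$.

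Put $c_j=\ord_E(g)+k_E$ if $y_j$ cuts out a component $E$, and $c_j=0$ otherwise. Then $w=hw'$, where $w'=y^c\delta_{\bff}$ and $h$ is regular on $U_i$. Apply Lemma \ref{AR} with $Z=U_i$ and $m=0$ to the section $w'$ and the bimodule $H=D_{U_i}W^0w$, changing sides by \eqref{adjoint}. We obtain $k\geq0$ such that
$$
D_{U_i}W^0w\cap D_{U_i}W^kw'\subset D_{U_i}W^{N_0+1}w.
$$
For large $N$, the polynomial in \eqref{monomial} divides $a_N$, so $a_Nw=h\,a_Nw'\in D_{U_i}W^kw'$. Since $a_Nw$ also lies in $D_{U_i}W^0w$, it lies in $D_{U_i}W^{N_0+1}w$.
\end{proof}

\end{document}
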